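# Random Hubbard chain at half filling: absence of spin and orbital Griffiths phases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the half-filled, particle-hole symmetric Hubbard chain with independent random hopping and repulsion. The strong disorder renormalization group has predicted Griffiths phases in this chain, with a finite correlation length and a finite dynamical exponent. We prove that no such phase exists, at any strength of the interaction or of the disorder. Either the averaged equal-time spin correlation, or the averaged magnetization induced by a local field, decays no faster than the inverse square of the distance. If the staggered magnetization is integrable in the logarithm of the field, as it is for any finite dynamical exponent, the equal-time correlation itself has exponent $\eta\le2$. This bound is the random singlet value. The proof combines a Lee–Yang property with a Lieb–Schultz–Mattis twist.

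## I. Introduction

The pure half-filled Hubbard chain is a Mott insulator with gapless spin excitations [1]. At strong repulsion it reduces to the Heisenberg antiferromagnet, whose random version is described by the strong disorder renormalization group (RG) [2,3]. The RG ground state consists of random singlets. Its averaged spin correlation decays as $r^{-\eta}$ with $\eta=2$, and the density of spins that are still free at energy $h$ is of order $1/\ln^2h$.

Mélin and Iglói [4] applied this RG to the Hubbard chain with random hopping $t$ and repulsion $U$. They found critical behavior only at $U=0$ and for $U_{\min}>t_{\max}$. In between they predicted an orbital and a spin Griffiths phase, each with a finite correlation length $\xi$ and a finite dynamical exponent $z$.

Later work points the other way. Density matrix RG calculations found power-law spin correlations [5]. In pure spin-½ chains, the Lieb–Schultz–Mattis twist [6] and related fluctuation bounds [7] force either slow decay or broken translation symmetry, and analogous constraints have been proposed for disordered ensembles [8]. Panahi *et al.* [9] formulated them as a rule for power-law correlations, for which they give plausibility arguments but no proof. Yi and Wang [10] proved a constraint for "nearly gapped" ensembles. They assume that local perturbations act locally, and that each ground state differs from a gapped one only on rare regions.

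This locality is the main difficulty, because a random chain has no gap from which to deduce it. We replace it by an inequality that needs no gap (Lemma 2): a staggered field can change a local density observable only as fast as it magnetizes the sites on which the observable acts. The inequality follows from the Lee–Yang property of the Hubbard model, established by Rayudu, Misawa, Zhao and Takahashi [11]. It lets us show that the Griffiths phases of Ref. [4] do not exist. To our knowledge, these are the first rigorous lower bounds on long-distance spin correlations in this random chain.

The model is defined in Sec. II and the Lee–Yang bounds are derived in Sec. III. The two theorems and the resulting phase diagram are given in Sec. IV and discussed in Sec. V.

## II. Model

We consider a ring of $L\equiv2\pmod4$ sites with $N_\uparrow=N_\downarrow=L/2$ and

$$
H=-\sum_{j,\alpha}t_j\left(c^\dagger_{j\alpha}c_{j+1,\alpha}+\text{h.c.}\right)+\sum_jU_j\left(n_{j\uparrow}-\tfrac12\right)\left(n_{j\downarrow}-\tfrac12\right). \tag{1}
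$$

The pairs $(t_j,U_j)$ are independent and identically distributed, with

$$
0<t_j\le1,\qquad 0\le U_j\le1,\qquad [\,|\ln t_j|\,]_{\rm av}<\infty .
$$

Here $[\dots]_{\rm av}$ is the disorder average, and the upper bounds only fix the unit of energy. All hopping and interaction distributions of Ref. [4] are allowed. For uniform $U$, Eq. (1) is the Hamiltonian of Ref. [4] without a potential, up to a constant. For random $U_j$ it is that Hamiltonian with the particle-hole symmetric potential $\epsilon_j=-U_j/2$.

Define the staggered variables

$$
\sigma_{j\uparrow}=(-1)^j\left(n_{j\uparrow}-\tfrac12\right),\quad
\sigma_{j\downarrow}=-(-1)^j\left(n_{j\downarrow}-\tfrac12\right),\quad
\sigma_j=\sigma_{j\uparrow}+\sigma_{j\downarrow}=2(-1)^jS^z_j .
$$

We write $u=(j,\alpha)$, and denote by $\Phi$ the Néel state, in which every $\sigma_u=+\frac12$. We apply a staggered field $s\ge0$ on a set $B$ of sites. A Jordan–Wigner transformation of each species gives

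$$
H(s)=-\sum_{j,\alpha}t_j\left(\sigma^+_{j\alpha}\sigma^+_{j+1,\alpha}+\text{h.c.}\right)-\sum_jU_j\sigma_{j\uparrow}\sigma_{j\downarrow}-s\sum_{j\in B}\sigma_j , \tag{2}
$$

with no boundary sign because $L/2$ is odd.

By the Perron–Frobenius theorem, the ground state $\Psi_s$ is unique and positive. It is therefore the limit of the normalized vector $e^{-\beta H(s)}\Phi$ as $\beta\to\infty$. The same holds for open chains, in the particle-number sector of $\Phi$. Expectations in $\Psi_s$ are written $\langle\cdot\rangle_s$. At $s=0$, Eq. (2) is invariant under $\sigma\to-\sigma$, so $\langle\sigma_u\rangle_0=0$.

We use three sets of observables.

1. **Equal-time correlation.** Let $C_L(r)=[\langle\sigma_0\sigma_r\rangle_0]_{\rm av}$. We call it *rapidly decaying* if $C_L(r)\le f(r)$ for all $L$ and $1\le r\le L/2$, where $\sum_r rf(r)<\infty$. This includes exponential decay and every power $\eta>2$.

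2. **Response to a local field.** Take $B=\{0,L/2\}$, and call a site *far* if it is at least $L/8$ from both points. Put
$$
G_L=\sup_{s>0}\,\max_{x\ \rm far}\,[\langle\sigma_x\rangle_s]_{\rm av},\qquad \chi_x=\partial_s\langle\sigma_x\rangle_s\big|_{s=0}.
$$
Deleting $B$ leaves two open arcs of even length $L/2-1$. Let $\Delta$ be the minimum of 1 and the zero-field gaps of the ring and the two arcs, each at half filling and $S^z=0$.

3. **Staggered magnetization.** Take $B$ to be the whole ring and $s=h$, and put $M(h)=\sup_L[\langle\sigma_0\rangle_h]_{\rm av}$.

In a Griffiths phase a finite $\xi$ means that $C_L$, $G_L$ and the typical far $\chi_x$ decay exponentially. A finite $z$ means that the gaps, and $M(h)$, vanish as powers of $1/L$ and of $h$ respectively.

## III. Lee–Yang bounds

### A. Zero-free region

For a set $X$ of $n$ indices $u$ and $a\in\mathbb C^X$, define

$$
Z(s,a)=\langle\Phi|e^{-\beta H(s)}\,e^{a\cdot\sigma}\,e^{-\beta H(s)}|\Phi\rangle,\qquad m_u(s,a)=\partial_{a_u}\ln Z .
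$$

We need the following variant of the theorem of Ref. [11], and include a proof. Its first step uses the indefinite metric of Ref. [12]. Its second step is a case of the Lieb–Sokal theorem [13]. The hoppings $t_j$ may vanish here.

**Lemma 1.** *Let $\operatorname{Re}s>0$. Suppose that all $\operatorname{Re}a_u>0$, or that all $\operatorname{Re}a_u\ge0$ and $\sum_u|\operatorname{Im}a_u|<\pi$. Then $Z(s,a)\neq0$ and $\operatorname{Re}m_u(s,a)\ge0$.*

*Proof.* Consider first the species $\uparrow$, without interaction. Let $\kappa$ be a linear map of norm less than one from the even-site orbitals to the odd-site orbitals. Form the Slater determinant of the orbitals $e_j+\kappa e_j$, $j$ even. Its overlap with the $\uparrow$ part of $\Phi$ is one. Two operations send such a state to a nonzero multiple of another one.

- The diagonal operator $\prod_jw_j^{1/2-\sigma_{j\uparrow}}$, with $|w_j|\le1$, replaces $\kappa_{kj}$ by $w_k\kappa_{kj}w_j$.
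- The one-particle hopping matrix $T$ anticommutes with $\varepsilon=\operatorname{diag}((-1)^j)$, so $e^{-\tau T}$ preserves the form $v^\dagger\varepsilon v$. The graphs of the maps $\kappa$ are exactly the subspaces of dimension $L/2$ on which this form is positive definite. They are therefore mapped to one another.

The same is true for $\downarrow$, with the sublattices exchanged. Take any product of these operations, giving each diagonal factor its own variables. Its expectation in $\Phi$ is a polynomial of degree at most one in each variable, with no zero when all $|w|\le1$.

Now insert a factor $e^{\tau U_j\sigma_{j\uparrow}\sigma_{j\downarrow}}$ next to a diagonal factor. As a function of the two corresponding variables, the polynomial is $p(w,w')=p_0+p_1w+p_2w'+p_3ww'$. Up to a positive constant, the insertion changes it to

$$
\tfrac{1+\lambda}{2}\,p(w,w')+\tfrac{1-\lambda}{2}\,p(-w,-w'),\qquad \lambda=e^{-\tau U_j/2}\in(0,1].
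$$

For $|w|,|w'|\le1$ we can write $p(\zeta w,\zeta w')=p_0(1-\zeta b)(1-\zeta b')$ with $|b|,|b'|<1$. Hence

$$
\frac{p(w,w')}{p(-w,-w')}=\frac{1-b}{1+b}\cdot\frac{1-b'}{1+b'} .
$$

Each factor has positive real part, so the product is not in $(-\infty,0]$. The new polynomial therefore has no zero either. We insert all interaction factors in this way, one at a time.

Since $e^{a_u\sigma_u}=e^{a_u/2}w_u^{1/2-\sigma_u}$ with $w_u=e^{-a_u}$, the Trotter approximants of $Ze^{-\sum a_u/2}$ are of this form. For real $s$ and $\sum|\operatorname{Im}a_u|<\pi$ we have $\operatorname{Re}Z>0$, so the limit is not identically zero. Hurwitz's theorem in $(s,w)$ shows that it has no zero for $\operatorname{Re}s>0$ and $|w_u|<1$. Hurwitz's theorem in $s$ alone covers the second case of the lemma.

Finally, in the first case $Z=e^{a_u/2}(q_0+q_1w_u)$ with $|q_1|\le|q_0|$. Thus $m_u=\frac12(q_0-q_1w_u)/(q_0+q_1w_u)$ has nonnegative real part. The second case follows by continuity. ∎

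We will use the Schwarz–Pick inequality. If $f$ is analytic with $\operatorname{Re}f\ge0$ on $\operatorname{Re}s>0$, then

$$
s|f'(s)|\le\operatorname{Re}f(s)\qquad(s>0). \tag{3}
$$

Letting $\beta\to\infty$ in Lemma 1 gives $\langle\sigma_ue^{a\sigma_v}\rangle_s\ge0$ for real $a,s\ge0$. In particular $\langle\sigma_u\rangle_s\ge0$. At $s=0$ the expression vanishes for $a=0$, so its derivative $\langle\sigma_u\sigma_v\rangle_0$ is nonnegative. Therefore

$$
[\,|\langle\sigma_{0\uparrow}\sigma_{r\uparrow}\rangle_0|\,]_{\rm av}\le C_L(r). \tag{4}
$$

Equation (3) also shows that $\langle\sigma_x\rangle_s/s$ is nonincreasing. For the local field this gives

$$
\langle\sigma_x\rangle_s\le s\chi_x. \tag{5}
$$

### B. Change of local observables with the field

**Lemma 2.** *Let $F$ be a function of the $n$ variables $\sigma_u$, $u\in X$, with $|F|\le1$. For every sample, every set $B$ and $0\le s_1<s_2$,*

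$$
|\langle F\rangle_{s_2}-\langle F\rangle_{s_1}|\le K_n\sum_{u\in X}\int_{s_1}^{s_2}\langle\sigma_u\rangle_s\,\frac{ds}{s},\qquad K_n=2(13n)^n. \tag{6}
$$

The constant does not depend on $L$, on the couplings, or on the distances between the sites of $X$.

*Proof.* We work at finite $\beta$, with expectations in the normalized vector $e^{-\beta H(s)}\Phi$. Put $\delta=1/(3n)$. For $\theta\in[0,\delta]^X$ let

$$
\varphi(\theta)=\langle e^{i\theta\cdot\sigma}\rangle=Z(s,i\theta)/Z(s,0).
$$

For real $s$ this has positive real part. By Lemma 1, $\partial_{\theta_u}\arg\varphi=\operatorname{Re}m_u(s,i\theta)\ge0$, so the phase increases in each variable. We also have

$$
\ln\varphi(\theta)=i\int_0^1f_\lambda(s)\,d\lambda,\qquad f_\lambda(s)=\sum_u\theta_um_u(s,i\lambda\theta),
$$

and each $f_\lambda$ satisfies Eq. (3). Hence

$$
s|\partial_s\ln\varphi(\theta)|\le\int_0^1\operatorname{Re}f_\lambda\,d\lambda=\arg\varphi(\theta)\le\arg\varphi(\delta,\dots,\delta). \tag{7}
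$$

To bound the last phase, let $Y=\sum_{u\in X}\sigma_u$ and $\gamma(a)=\langle e^{aY}\rangle=e^{na/2}P(e^{-a})$. The polynomial $P$ has degree at most $n$, and its roots satisfy $|w_k|\ge1$. For real $\vartheta$ with $\gamma(i\vartheta)\ne0$,

$$
\operatorname{Re}\frac{\gamma'(i\vartheta)}{\gamma(i\vartheta)}=\frac12\sum_{k=1}^n\frac{|w_k|^2-1}{|w_k-e^{-i\vartheta}|^2}, \tag{8}
$$

where a missing root contributes 1 to the sum.

Since $|Y|\le n/2$, the function $\gamma$ has no zero for $|a|<\pi/n$. Thus $|w_k-1|\ge1-e^{-\pi/n}\ge2\delta$. For $0\le\vartheta\le\delta$, each denominator in Eq. (8) is then at least a quarter of its value at $\vartheta=0$. So Eq. (8) is at most $4\langle Y\rangle$, and

$$
\arg\varphi(\delta,\dots,\delta)\le4\delta\langle Y\rangle\le2\langle Y\rangle .
$$

With $|\varphi|\le1$, Eq. (7) gives $s|\partial_s\varphi(\theta)|\le2\langle Y\rangle$.

The indicator function of each value of $\sigma_u$ is a combination of $1$ and $e^{i\delta\sigma_u}$, with coefficients of total modulus $1/\sin(\delta/2)$. Therefore $F$ is a combination of the functions $e^{i\theta\cdot\sigma}$, $\theta\in\{0,\delta\}^X$, with coefficients of total modulus at most $(2/\sin(\delta/2))^n\le(13n)^n$. Integrate over $s$ and let $\beta\to\infty$. The case $s_1=0$ follows by continuity. ∎

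### C. Locality in a uniform staggered field

**Lemma 3.** *Let $B$ be the whole ring, and fix $h>0$, $n$ and $\epsilon>0$. There is an $R$, independent of $L$ and of the couplings, with the following property. For any $F$ as in Lemma 2, removing bonds at distance at least $R$ from $X$ changes $\langle F\rangle_h$ by at most $\epsilon$.*

For a ring with bonds removed, the state is again the limit of $e^{-\beta H(h)}\Phi$. It is the product of the ground states of the pieces.

*Proof.* For large $h$ we use a result of Yarotsky, in the form of Theorem 3 of Ref. [14] and the remark following it. Consider a finite spin chain whose on-site terms have unique ground states and gaps at least 1. Suppose its interactions have fixed range and sufficiently small norm. Then its ground state is unique. Moreover, after adding any Hermitian perturbation supported on a set $X'$, every ground state agrees with the original one on observables $F$ supported on $X$, up to

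$$
\|F\|\,e^{c_1|X|-c_2\operatorname{dist}(X,X')} .
$$

The smallness threshold and $c_1,c_2>0$ depend only on the range.

This applies to $H(h)/h$ in Eq. (2) for $h\ge h_0$, because the on-site gap of $H(h)$ is at least $h$. Uniqueness also holds on the ring, which becomes a chain of range two when its sites are ordered $0,1,-1,2,-2,\dots$. By continuity from $t_j=0$, these unique ground states have the particle numbers of $\Phi$. They are thus the states that we use.

Open the ring at one of the bonds to be removed. Both the full ring and the cut ring are perturbations of this open chain, supported at distance at least $R$ from $X$. This proves the lemma for $h\ge h_0$.

We extend it to all $h>0$ by analyticity, as in Ref. [15]. For $a\in[0,1]^X$, the functions $m_u(h,a)$ have nonnegative real part on $\operatorname{Re}h>0$ and are at most $\frac12$ on the real axis. They form a normal family, which also contains their limits as $\beta\to\infty$.

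Take any sequence of pairs of full and cut rings with $R\to\infty$. The difference of their $m_u$ tends to zero for $h\ge h_0$. By Vitali's theorem it tends to zero for every $h>0$. Integration in $a$ gives the same for $\langle e^{a\cdot\sigma}\rangle_h$, and these exponentials span all $F$. The sequence was arbitrary, so the convergence is uniform. ∎

## IV. Absence of Griffiths phases, and overall phase diagram

### A. Twist operator

Put $q_j=n_{j\uparrow}-\frac12=(-1)^j\sigma_{j\uparrow}$. Following Refs. [6,7], define

$$
V_x=\exp\Big(2\pi i\sum_{k=1}^{\ell}\frac k\ell\,q_{x+k}\Big),\qquad F=V_xV_{x+d}^\dagger ,
$$

where $d$ is odd and $\ell\le d\le L-\ell$. The observable $F$ involves only $2\ell$ variables, however large $d$ is.

Let $g_j$ rise linearly from 0 at $x$ to 1 at $x+\ell$, stay at 1 until $x+d$, and fall linearly to 0 at $x+d+\ell$. It vanishes elsewhere. Since $e^{2\pi iq_j}=-1$ and $d$ is odd,

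$$
F=-e^{2\pi iQ},\qquad Q=\sum_jg_jq_j .
$$

The constraint $\sum_jq_j=0$ gives $\langle Q^2\rangle=-\frac12\sum_{i,j}(g_i-g_j)^2\langle q_iq_j\rangle$. We have $|g_i-g_{i+r}|\le\min(r/\ell,1)$ and $\sum_i|g_i-g_{i+r}|\le2\min(r,d)$. Using Eq. (4) and $\cos y\ge1-y^2/2$, we obtain

$$
\operatorname{Re}[\langle F\rangle_0]_{\rm av}\le-1+4\pi^2\sum_{r=1}^{L/2}\min\!\Big(\frac{r^2}{\ell},r,d\Big)\,C_L(r). \tag{9}
$$

Rapid decay thus forces this average close to $-1$. We now compare it with states in which the two factors of $F$ are independent.

### B. Cutting the ring with a local field

We first need crude control of the gaps.

**Lemma 4.**

*(i) There is a constant $c_0$ such that $\Delta\ge e^{-c_0L^2}$ with probability tending to one.*

*(ii) On either arc, every state with other particle numbers lies at least $\Delta/2$ above the half-filled, $S^z=0$ ground state.*

*Proof.* (i) Let $H$ be the Hamiltonian of the ring or of an arc. The matrix element of $e^{-H}$ for any set of hops on disjoint bonds, one such set for each species, is at least $e^{-L/4}\prod_jt_j^2$. Odd–even transposition sorting brings any configuration to the left-packed one in $L$ such rounds. Any two configurations are therefore joined in $2L$ rounds.

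Since $\|H\|\le9L/4$, all entries of $e^{-2LH}$ lie between

$$
p_-=e^{-L^2/2}\prod_jt_j^{4L}\qquad\text{and}\qquad p_+=e^{9L^2/2}.
$$

By Hopf's inequality [16], the ratio of the second eigenvalue of such a matrix to the first is at most $(p_+-p_-)/(p_++p_-)$. The gap is therefore at least

$$
\frac1{2L}\exp\Big(-5L^2-4L\sum_j|\ln t_j|\Big).
$$

The law of large numbers gives (i).

(ii) Let $E(k,l)$ be the lowest energy with $k$ up and $l$ down particles in excess of half filling. We use Lieb's reflection argument [17]. A particle-hole transformation of the down species makes the interaction attractive. In the Trotter formula, a real Gaussian field then decouples it and acts identically on the two species.

The partition function of sector $(k,l)$ becomes an average of $Z_kZ_{-l}$, where $Z_k$ is the real trace for one species with $k$ excess particles. The Cauchy–Schwarz inequality, followed by $\beta\to\infty$, gives

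$$
E(k,l)\ge\tfrac12\left[E(k,-k)+E(-l,l)\right].
$$

The ground state in sector $(0,0)$ is a singlet: this holds at $U=0$ and persists by uniqueness and continuity. For $k\ne0$, the ground state of sector $(k,-k)$ can be rotated in spin space and projected to a degenerate state in sector $(0,0)$ with nonzero spin. Hence $E(k,-k)\ge E(0,0)+\Delta$, which proves (ii). ∎

**Theorem 1.** *For any distribution of the couplings, $C_L$ is not rapidly decaying if either of the following holds.*

*(a) $\liminf_{L\to\infty}L^2G_L=0$.*

*(b) For some $z>0$, both $\operatorname{Prob}(\Delta<L^{-z})$ and $\max_{x\ \rm far}\operatorname{Prob}(\chi_x>L^{-z-2})$ tend to zero.*

*In particular, $C_L(r)$ and $G_L$ cannot both decay with an exponent larger than 2.*

*Proof.* Take $B=\{0,L/2\}$, $x=\lfloor L/4\rfloor$, $d=L/2$ and $L\ge8\ell$. The $2\ell$ sites on which $F$ acts are then far.

Let $\Psi_\infty$ be the product of the ground states of the two arcs and the Néel state on $B$. In this state $\langle F\rangle$ factorizes, and the two arcs are independent and identically distributed. Hence

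$$
[\langle F\rangle_\infty]_{\rm av}=\big|[\langle V_x\rangle_\infty]_{\rm av}\big|^2\ge0. \tag{10}
$$

*Weak field.* Using $\Psi_0$ as a trial state for $H(s)$ gives

$$
1-|\langle\Psi_0,\Psi_s\rangle|^2\le2s/\Delta. \tag{11}
$$

*Strong field.* Write $H(s)=H_\infty+W$, where $W$ is the hopping on the four bonds touching $B$, so that $\|W\|\le8$. Let $\Pi$ project on the Néel state of $B$. Then $\Pi W\Pi=0$. If $E_\infty$ is the energy of $\Psi_\infty$, Lemma 4(ii) gives

$$
H_\infty-E_\infty\ge\tfrac\Delta2\big(\Pi-|\Psi_\infty\rangle\langle\Psi_\infty|\big)+s(1-\Pi).
$$

Put $p=\|(1-\Pi)\Psi_s\|$ and $\rho=\|\Pi\Psi_s\|^2-|\langle\Psi_\infty,\Psi_s\rangle|^2$. The energy of $\Psi_s$ is at most $E_\infty$, and $|\langle W\rangle_s|\le24p$. Thus $\frac\Delta2\rho+sp^2\le24p$, which implies

$$
1-|\langle\Psi_\infty,\Psi_s\rangle|^2=p^2+\rho\le\frac{576}{s^2}+\frac{288}{s\Delta}. \tag{12}
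$$

*Intermediate fields.* For any $S\ge L/\Delta$, use Eq. (11) at $s=1/S$, Eq. (12) at $s=S$, and Lemma 2 in between. This gives

$$
|\langle F\rangle_0-\langle F\rangle_\infty|\le K_{2\ell}\sum_y\int_{1/S}^S\langle\sigma_y\rangle_s\,\frac{ds}s+O(L^{-1/2}), \tag{13}
$$

where $y$ runs over the $2\ell$ sites of $F$. The left side is at most 2, so events of vanishing probability do not affect its average.

In case (a), take $S=Le^{c_0L^2}$, which is allowed with probability tending to one by Lemma 4(i). Each integral has average at most $2G_L\ln S$, and this tends to zero along a subsequence.

In case (b), take $S=L^{z+1}$. By Eq. (5), each integral is at most $S\chi_y\le1/L$ with probability tending to one.

In both cases, Eqs. (9), (10) and (13) give, for every fixed $\ell$,

$$
\limsup_{L\to\infty}\sum_{r=1}^{L/2}\min\!\Big(\frac{r^2}\ell,r\Big)\,C_L(r)\ge\frac1{4\pi^2}.
$$

If $C_L$ were rapidly decaying, the left side would tend to zero as $\ell\to\infty$, by dominated convergence. ∎

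### C. Uniform staggered field

The next result needs no assumption on the spatial decay of a response.

**Theorem 2.** *For any distribution of the couplings,*

$$
\int_0^1M(h)\,\frac{dh}h<\infty\quad\Longrightarrow\quad\lim_{L\to\infty}\sum_{r=1}^{L/2}r\,C_L(r)=\infty. \tag{14}
$$

The hypothesis holds if $M(h)$ is bounded by any positive power of $h$. It also holds for the random singlet law $M(h)\sim1/\ln^2h$.

*Proof.* Suppose that $\sum_rrC_L(r)\le\Lambda$ along a subsequence. Pass to a further subsequence on which $C_L(r)\to C(r)$ for every $r$. Then $\sum_rrC(r)\le\Lambda$.

For fixed $d$, the terms with $r>r_0$ contribute at most $d\Lambda/r_0$ to the sum in Eq. (9), so we may pass to the limit in that sum. We can therefore fix $\ell$ so large that, along the subsequence,

$$
\limsup_L\operatorname{Re}[\langle V_0V_d^\dagger\rangle_0]_{\rm av}\le-\tfrac34\qquad\text{for every odd }d\ge\ell. \tag{15}
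$$

Next fix $h>0$ such that $2\ell K_{2\ell}\int_0^hM(s)\,ds/s\le\frac18$. By Lemma 2, switching on this field changes the averages of $V_0V_d^\dagger$ and of $V_0$ by at most $\frac18$, for all $d$ and $L$. At zero field $\langle V_0\rangle$ is real, by the symmetry $\sigma\to-\sigma$.

Take $R$ from Lemma 3 with $n=2\ell$ and $\epsilon=\frac18$. Choose an odd $d>\ell+2R$, and let $L\ge2d$. Remove the four bonds that isolate the segment $[1-R,\ell+R]$ and its translate by $d$. This changes the two averages by at most a further $\frac18$.

In the cut ring, the expectation of $V_0V_d^\dagger$ is a product of two independent factors. Since $d$ is odd, $V_d^\dagger$ is the translate of $V_0$ in the variables $\sigma$. Equation (2) has the same form on both segments, so the two factors have the same distribution.

Their common average $v$ satisfies $|\operatorname{Im}v|\le\frac14$. The average of their product therefore has real part $\operatorname{Re}v^2\ge-\frac1{16}$. Consequently

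$$
\operatorname{Re}[\langle V_0V_d^\dagger\rangle_0]_{\rm av}\ge-\tfrac1{16}-\tfrac14 ,
$$

which contradicts Eq. (15). ∎

### D. Phase diagram

We can now compare with the phase diagram of Ref. [4]. A Griffiths phase has a rapidly decaying $C_L$. It also satisfies condition (a) of Theorem 1 if $\xi$ is finite, and condition (b) and the hypothesis of Theorem 2 if $z$ is finite too. Each of these three properties contradicts rapid decay. Hence:

> **The chain (1) has no Griffiths phase with a finite spin correlation length, for any ratio of interaction to hopping and any strength of disorder.**

The region of infinite correlation length does not end at $U_{\min}=t_{\max}$. It extends down to $U=0$. The lengths that Ref. [4] finds to diverge near these two points cannot be decay lengths of the spin correlations, although they may remain meaningful as crossover scales.

More precisely, at each point of the phase diagram one of two statements holds.

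1. The equal-time correlation is not rapidly decaying. Any bound $C_L(r)\le\text{const}\times r^{-\eta}$ then requires $\eta\le2$.
2. The local response obeys $G_L\ge\text{const}/L^2$ for all large $L$, and $\int_0^1M(h)\,dh/h=\infty$. The magnetization curve is then more singular than for any finite $z$, and more singular than in the random singlet phase.

## V. Discussion and conclusion

We have shown that the half-filled random Hubbard chain (1) has long-ranged spin correlations for all parameter values. The exponent bound $\eta\le2$ coincides with the random singlet value [3] and is consistent with the power laws found numerically [5].

Symmetry alone would not give this result. The Majumdar–Ghosh chain [18], written as a sum of three-site projectors with independent positive coefficients, has the same spin symmetry and the same statistical translation symmetry. Yet its two dimer coverings are exact ground states with strictly short-ranged correlations. The additional input here is Lemma 2, which prevents a dimerization pattern from changing in a staggered field unless the sites concerned become magnetized.

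The result also suggests where the RG interpretation of Ref. [4] fails, although this remark is only heuristic. A frozen pair of fermions removes two sites and transmits an exchange between the remaining spins. A finite density of such pairs therefore need not limit the length of the spin singlets.

Three questions remain open.

- We expect the first statement of Sec. IV D to hold everywhere, but we have proved it only under the hypotheses of Theorem 1 or Theorem 2.
- We have not proved the activated scaling $-\ln\Delta\sim L^{1/2}$, or a matching upper bound on $C_L$.
- Our proof needs particle-hole symmetry. It does not cover an independent random potential, or the potential left over when a random $U_j$ multiplies $n_{j\uparrow}n_{j\downarrow}$ without compensation.
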